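\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\br{\mathbf{r}}
\def\bs{\mathbf{s}}
\def\one{\mathbf{1}}
\def\K{\mathbb{K}}
\def\PP{\mathbb{P}}
\def\Or{\mathrm{O}}
\def\Sym{\operatorname{Sym}}
\def\val{\operatorname{val}}
\def\sgn{\operatorname{sgn}}

\begin{document}

\title{Generators and relations for the invariants of ordered spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Configurations of $m$ ordered spheres, up to M\"obius transformations, are
parametrized by the quotient of $(\PP^{n-1})^m$ by the orthogonal group
$\Or(n)$. Dolgachev and Howard left open whether its ring of invariants has
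generators and relations of degree bounded independently of $m$, as predicted
by a conjecture of Snowden. We show that it does, for every weighting of the
spheres and in every characteristic other than two. The ring is generated in
degree at most $n$, and the relations are generated in degree at most $4n+3$.
For even weights the ring is generated in degree one, and the relations are
generated by quadratic and cubic binomials and by determinantal relations of
degree at most $n$. We also give lower bounds. They determine the largest
degree of a generator exactly, and, for even weights, the largest degree of a
relation to within one. The proof is by splitting graphs into factors and
exchanging these factors one edge at a time.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $V$ be a vector space of dimension $n$ with a nondegenerate symmetric
bilinear form. The isotropic quadric in $\PP(V)$ is the conformal space of
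dimension $n-2$, and its hyperplane sections are the spheres in that space.
By polarity a sphere is a point of $\PP(V)$, and the M\"obius transformations
come from $\Or(V)$. The moduli space of $m$ ordered spheres is therefore the
G.I.T.\ quotient $\PP(V)^m/\!/\Or(V)$. The case $n=4$ is that of circles in the
plane. If the $i$th sphere is given a positive integer weight $r_i$, and
$\br=(r_1,\ldots,r_m)$, then the coordinate ring of the quotient is
$$
R_\br=\bigoplus_{d\ge 0}
\bigl(\Sym^{dr_1}V^*\otimes\cdots\otimes\Sym^{dr_m}V^*\bigr)^{\Or(V)} .
$$

The fundamental theorems of invariant theory describe each graded piece of
$R_\br$ as a vector space, but they do not say in which degrees the generators
and relations of the ring lie. For the older problem of points on the line
this is understood. Kempe \cite{Kempe} found the generators, and Howard,
Millson, Snowden and Vakil bounded the degrees of the relations \cite{HMSV1}
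and later determined them \cite{HMSV2}.

The orthogonal case was taken up by Dolgachev and Howard \cite{DH}. They proved
that for $\br=(2,\ldots,2)$ the ring is generated in degree one, by the terms
of the Gram determinant. They also recorded a conjecture of Snowden, according
to which the generators and relations of a quotient $X^m/\!/G$ have degrees
bounded independently of $m$. For $X=\PP(V)$ and $G=\Or(V)$ they left both
halves of the conjecture open. We settle this case, with bounds linear in $n$.

\begin{maintheorem}\label{main}
Let $n\ge 2$, and let the ground field be algebraically closed of
characteristic different from two. Let $m$ and $\br$ be arbitrary.
\begin{enumerate}
\item The ring $R_\br$ is generated in degree at most $n$, and its ideal of
relations is generated in degree at most $4n+3$.
\item If every weight is even, then $R_\br$ is generated in degree one. Its
ideal of relations is generated by binomials of degrees two and three,
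together with determinantal relations of degree at most $n$.
\end{enumerate}
\end{maintheorem}

The determinantal relations are defined in \S\ref{ring}. There are none when
$m\le n$, so that for even weights the moduli space is then a toric variety
whose ideal is generated by quadrics and cubics. In general the growth with
$n$ cannot be avoided.

\begin{theorem}\label{lower}
Let $n\ge 3$.
\begin{enumerate}
\item Let $e$ be odd, with $3\le e\le n$. For $e+1$ spheres of weight one,
$R_\br$ has a minimal generator of degree $e$ and a minimal relation of
degree $2e$.
\item For $2n+1$ spheres of weight two, the ideal of relations is not
generated in degrees less than $n-1$.
\end{enumerate}
\end{theorem}

There are never minimal generators of even degree greater than two. So for
$n\ge3$ the largest degree of a minimal generator, over all $m$ and $\br$, is
exactly the largest odd integer not exceeding $n$. The largest degree of a
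minimal relation lies between $2n-2$ and $4n+3$, and for even weights it is
$n-1$ or $n$. We do not determine these last two numbers exactly.

The generators are treated in \S\ref{generators}. Part (2) of the Main Theorem
is proved in \S\ref{even}, and part (1) is completed in \S\ref{general}. In
\S\ref{examples} we apply the results to configurations with prescribed
orthogonalities, and give the examples which prove Theorem~\ref{lower}.

We write invariants as graphs throughout. For even weights every graph is a
product of graphs of lowest degree, and the main step is to connect any two
such factorizations (Proposition~\ref{exchange}). For odd weights there are
graphs of arbitrarily large degree which do not factor at all. Such a graph
must have many pieces attached by at most one edge, and a minor of the Gram
matrix will join $n+1$ of these pieces together. This gives the generators.
The relations come from showing that the result does not depend on which
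pieces are joined.

Several ingredients have earlier sources. The use of Hall's theorem on a
doubled graph, and of a relation to merge parts of a graph, follow the proof
of Kempe's theorem in \cite{HMSV1}. The cubic binomials in the Main Theorem are
the symmetric analogue of a theorem of Yamaguchi, Ogawa and Takemura on the
Birkhoff polytope \cite{YOT}, which was conjectured in \cite{DE} and has an
earlier form for edge colorings \cite{AM}. From \cite{YOT} we take the idea of
passing through configurations with a single defect. Lemma~\ref{fewends} is a
weighted version, allowing missing edges, of the theorem of Hanson, Loten and
Toft \cite{HLT} on $2$-factors in regular graphs with few bridges. The
induction in \S\ref{confluence} is in the style of the diamond lemma
\cite{Bergman}.

\section{The ring of invariants in terms of graphs}\label{ring}

\subsection{The fundamental theorems}
Let $\K$ be the ground field, and put
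$$t=n+1\ge 3 .$$
Let $P=\K[x_{ij}]$ be the polynomial ring in the entries of a symmetric
$m\times m$ matrix, and let $\mathcal I\subset P$ be the ideal generated by its
$t\times t$ minors. The word \emph{minor} will always mean a minor of this
size. We write $[I|J]$ for the minor with rows $I$ and columns $J$. The
following is due to Weyl \cite{Weyl} in characteristic zero, and to De Concini
and Procesi \cite[\S5]{DP} in every characteristic other than two.

\begin{theorem}\label{fundamental}
The map $x_{ij}\mapsto\langle v_i,v_j\rangle$ induces an isomorphism
$P/\mathcal I\cong \K[V^m]^{\Or(V)}$.
\end{theorem}

\subsection{Graphs}
A \emph{graph} has vertex set $\{1,\ldots,m\}$ and may have loops and multiple
edges. We regard it as a formal sum of edges $ij$. Thus $B\le\Gamma$ means
that $B$ is a subgraph of $\Gamma$, and then $\Gamma-B$ is a graph. We write
$B\vee C$ for the smallest graph containing both $B$ and $C$.

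The graphs correspond to the monomials $x^\Gamma$ of $P$. The \emph{valence}
$\val\Gamma\in\mathbb Z^m$ counts the half-edges at each vertex, so the edge
$ij$ has valence $\one_i+\one_j$ and a loop counts twice. Valence is a
multigrading of $P$, in which $[I|J]$ is homogeneous of valence
$\one_I+\one_J$.

A graph has \emph{degree} $d$ if its valence is $d\br$. Let $A_d$ be the span
of the monomials $x^\Gamma$ with $\Gamma$ of degree $d$, let
$A=\bigoplus_d A_d$, and put $\mathcal I_d=\mathcal I\cap A_d$. We abbreviate
$R_\br$ to $R$. By Theorem~\ref{fundamental},
$$R_d=A_d/\mathcal I_d .$$
The space $\mathcal I_d$ is spanned by the \emph{determinantal relations} of
degree $d$, namely the elements
$$[I|J]\,x^\Gamma,\qquad \val\Gamma+\one_I+\one_J=d\br .$$

\section{Factors of graphs}\label{factors}

In this section $\bs$ is any vector of $m$ positive integers, and a
\emph{factor} is a graph of valence $2\bs$. We will take $\bs=\br/2$ when
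proving statements about even weights, so that factors have degree one.
Otherwise we will take $\bs=\br$, so that they have degree two.

\subsection{Petersen's theorem with a defect}
The first part of the next lemma is essentially Petersen's theorem
\cite{Petersen}.

\begin{lemma}\label{petersen}\hfill
\begin{enumerate}
\item A graph of valence $2k\bs$ is a sum of $k$ factors.
\item If $k\ge2$, then a graph of valence $2k\bs+\one_v+\one_w$ contains a
factor. The vertices $v$ and $w$ may be equal.
\end{enumerate}
\end{lemma}

\begin{proof}
A graph with even valences can be oriented so that in-degree equals
out-degree at each vertex. In case (1) this gives an orientation in which both
are $ks_i$ at the vertex $i$. In case (2), if $v\ne w$, we add an edge $vw$,
orient, and remove the edge again. Whether or not $v=w$, exactly one
out-degree and exactly one in-degree then exceed $ks_i$, each by one.

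Divide the edges leaving $i$ into $s_i$ groups of size $k$, and do the same for
the edges entering $i$. In case (2), one group of each kind has size $k+1$
instead. Each edge lies in one outgoing and one incoming group, so we obtain a
bipartite graph on the groups, with sides of equal size. If $X$ is a set of
outgoing groups and $Y$ is its set of neighbors, then counting edges gives
$k|X|\le k|Y|$ in case (1), and $k|X|\le k|Y|+1$ in case (2). Since $k\ge2$ in
the second case, $|X|\le|Y|$ in both. By Hall's theorem there is a perfect
matching. Its edges have in-degree and out-degree $s_i$ at each $i$, so they
form a factor. This proves (2), and (1) follows by induction on $k$.
\end{proof}

\subsection{Exchanging factors}

\begin{proposition}\label{exchange}
Let $C$ and $C'$ be subgraphs of a graph $\Gamma$, both of valence $2k\bs$
with $k\ge3$. Let $N\le C$ be a factor. Then there are factors
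$N=N_0,N_1,\ldots,N_q$ such that $N_q\le C'$ and $N_j+N_{j+1}\le\Gamma$ for
$0\le j<q$.
\end{proposition}

\begin{proof}
Write $C'-C=D^+-D^-$, where $D^+$ and $D^-$ are graphs with no common edge.
Then $D^-\le C$ and $C+D^+\le\Gamma$. We may assume $C\ne C'$. The graphs $D^+$
and $D^-$ have equal valence, so at each vertex we can pair the half-edges of
one with those of the other. This divides their edges into closed trails
which alternate between $D^+$ and $D^-$. Running through these trails one after
another, we list the edges as
$$a_1,b_1,a_2,b_2,\ldots,a_l,b_l,\qquad \sum a_j=D^+,\quad \sum b_j=D^- .$$
For $1\le j\le l$ put
$$C_j=C+a_1-b_1+\cdots+a_{j-1}-b_{j-1}+a_j .$$
This is a subgraph of $\Gamma$ containing $b_j$. Its valence is
$2k\bs+\one_v+\one_w$, where $v$ is the starting point of the current trail
and $w$ is the point reached after $a_j$. Moreover
$$C\le C_1,\qquad C_j-b_j\le C_{j+1}\quad(j<l),\qquad C_l-b_l=C' .$$

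Suppose that our sequence has arrived at a factor $M\le C_j$. As $k-1\ge2$,
Lemma~\ref{petersen}(2) gives a factor $M'\le C_j-M$. The factors $M$ and $M'$
cannot both use all the copies of $b_j$ in $C_j$, so one of them is contained
in $C_j-b_j$. If $M$ is not, we append $M'$ to the sequence, which is allowed
since $M+M'\le\Gamma$. After doing this for $j=1,\ldots,l$ we arrive at a factor
in $C'$.
\end{proof}

\subsection{Factors of determinantal relations}

\begin{proposition}\label{minors}
If $k\ge t$, then the part of $\mathcal I$ of valence $2k\bs$ is spanned by
elements $[I|J]\,x^\Gamma$ in which $\Gamma$ contains a factor.
\end{proposition}

\begin{proof}
Let $[I|J]\,x^\Gamma$ have valence $2k\bs$, and suppose that $\Gamma$ contains
no factor. Choose a bijection $I\to J$, add the corresponding $t$ edges to
$\Gamma$, and divide the result into $k$ factors. Each factor must contain an
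added edge. Hence $k=t$, and each contains exactly one.

Fix $i\in I$. Since the bijection was arbitrary, we have for each $j\in J$ a
subgraph $W_j\le\Gamma$ such that $W_j+ij$ is a factor. At the vertex $i$ the
graph $\sum_j W_j$ has valence at most $t(2s_i-1)$, whereas $\Gamma$ has valence
at least $2ts_i-2$. As $t\ge3$, some edge $ia$ occurs more often in $\Gamma$
than in $\sum_jW_j$. Thus $W_j\le\Gamma-ia$ for every $j\in J$. In particular
$a\notin J$, for otherwise $W_a+ia$ would be a factor in $\Gamma$.

The matrix with columns $J\cup\{a\}$ and rows $I$, the row $i$ being taken
twice, has determinant zero. Expanding along the repeated row gives
$$x_{ia}\,[I|J]=\sum_{j\in J}\pm\,x_{ij}\,[\,I\mid (J\setminus\{j\})\cup\{a\}\,].$$
Multiply by $x^{\Gamma-ia}$. In the $j$th term on the right, the minor is
multiplied by the graph $\Gamma-ia+ij$, which contains the factor $W_j+ij$.
\end{proof}

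\section{Generators for $R_\br$}\label{generators}

In this section $\bs=\br$, so a factor is a graph of degree two.

\subsection{Graphs with few ends}

\begin{definition}
A \emph{bridge} of a graph is an edge lying on no cycle; loops and pairs of
parallel edges count as cycles. The \emph{blocks} of $\Gamma$ are the
connected components which remain when all bridges are deleted, and
$c(\Gamma)$ is their number. An \emph{end} is a block joined to the rest of the
graph by at most one edge.
\end{definition}

Equivalently, an end is a connected induced subgraph without bridges which is
left by at most one edge. So an end remains an end under any change of the
graph which does not involve its vertices.

We use Tutte's factor theorem \cite{Tutte}, in the form that allows loops and
multiple edges; see also \cite[Ch.~3]{AK}. For a set of vertices $X$ and a
vector $f$, let $f(X)$ be the sum of the entries of $f$ indexed by $X$. Let
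$e(X,Y)$ be the number of edges between disjoint sets $X$ and $Y$.

\begin{theorem}[Tutte]
Let $f$ be a vector of nonnegative integers. A graph $\Gamma$ has a subgraph of
valence $f$ if and only if
$$f(S)-f(T)+(\val\Gamma)(T)-e(S,T)-q\ge0$$
for all disjoint sets of vertices $S$ and $T$. Here $q$ is the number of
connected components $K$ of the graph obtained by deleting $S\cup T$ for which
$f(K)+e(K,T)$ is odd.
\end{theorem}

\begin{lemma}\label{fewends}
Let $d\ge3$, and let $\Gamma$ have valence $d\br-\mathbf h$, where $\mathbf h$
is a nonnegative vector whose entries sum to $h$. Let $b$ be the number of ends
of $\Gamma$ on which $\mathbf h$ vanishes. If $d>h+b$, then $\Gamma$ contains a
factor.
\end{lemma}

\begin{proof}
We check Tutte's condition for $f=2\br$. Given $S$ and $T$, let $U$ be the set
of the remaining vertices, and put
$$\delta=\br(T)-\br(S),\qquad E=(\val\Gamma)(T)-e(S,T).$$
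We must show that $E-q\ge2\delta$. The number $E$ is twice the number of edges
inside $T$, plus the sum of $e(K,T)$ over the components $K$ of $U$. As $f$ is
even, $q$ counts the odd terms in this sum. So $E-q$ is even and nonnegative,
and we may assume $\delta\ge1$.

Let $q_1$ be the number of components with $e(K,T)=1$. Since
$x-1\ge\frac23x$ for $x\ge3$, we have
$$E-q\ge\tfrac23(E-q_1).$$
From $e(S,T)\le d\,\br(S)-e(S,U)$ we get
$$E\ge d\delta-\mathbf h(T)+e(S,U).$$
Now consider a component $K$ counted by $q_1$ which has no edge to $S$, and on
which $\mathbf h$ vanishes. Only one edge of $\Gamma$ leaves $K$. The blocks in
$K$ form a tree, which is either a single block or has a leaf not meeting that
edge. In both cases $K$ contains one of the $b$ ends. Therefore
$$q_1\le e(S,U)+\mathbf h(U)+b .$$
Together these inequalities give
$$E-q\ge\tfrac23(d\delta-h-b)>\tfrac23d(\delta-1)\ge2\delta-2 .$$
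Since $E-q$ is even, it is at least $2\delta$.
\end{proof}

\subsection{Splicing ends together}

\begin{definition}
A \emph{splice} of $\Gamma$ is a list of $t$ oriented edges
$a_1b_1,\ldots,a_tb_t$ lying inside $t$ distinct ends of $\Gamma$. For a
permutation $\sigma$ of $\{1,\ldots,t\}$ put
$$\Gamma_\sigma=\Gamma-\sum_j a_jb_j+\sum_j a_jb_{\sigma(j)} .$$
The associated \emph{splice relation} is
$\sum_\sigma\sgn(\sigma)\,x^{\Gamma_\sigma}$.
\end{definition}

The $a_j$ are distinct, and so are the $b_j$. The splice relation is the minor
$\det(x_{a_ib_j})$ times a monomial, so it lies in $\mathcal I$. Its term for
$\sigma=1$ is $x^\Gamma$.

\begin{lemma}\label{splice}
If $\sigma\ne1$, then $c(\Gamma_\sigma)<c(\Gamma)$.
\end{lemma}

\begin{proof}
Let $K_j$ be the end containing $a_jb_j$. It has no bridge, so $K_j-a_jb_j$ is
connected. Consider a cycle of $\sigma$ of length at least two. The graphs
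$K_j-a_jb_j$, for $j$ in this cycle, are joined in a ring by the new edges.
Call the resulting connected graph $H$.

The new edges lie on a cycle of $H$, obtained by choosing a path from $b_j$ to
$a_j$ in each $K_j-a_jb_j$. Any other edge of $H$ lies on a cycle of some $K_j$.
If that cycle uses $a_jb_j$, we replace this edge by a path around the rest of
the ring. So $H$ has no bridge, and it lies in a single block of
$\Gamma_\sigma$. The blocks of $\Gamma$ not involved in such a ring are
unchanged as subgraphs. Thus the vertices of each block of $\Gamma$ lie in one
block of $\Gamma_\sigma$, and at least two blocks have been merged.
\end{proof}

\subsection{The degrees of the generators}
For use in \S\ref{general}, we carry out the splicing while leaving a given
subgraph untouched.

\begin{lemma}\label{frozen}
Let $\Gamma$ have degree $d>n$, and let $F\le\Gamma$ satisfy
$\val F\le(d-2)\br$. Then $x^{\Gamma-F}$ is congruent modulo $\mathcal I$ to a
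linear combination of monomials $x^{\Gamma'-F}$, where each $\Gamma'\ge F$ has
degree $d$ and contains a factor.
\end{lemma}

\begin{proof}
We use induction on $c(\Gamma)$. Note that $d\ge3$. If $\Gamma$ has at most $n$
ends, then it contains a factor by Lemma~\ref{fewends}. Otherwise it has at
least $t$ ends. Each vertex has valence at least two in $\Gamma-F$, and at most
one edge leaves an end, so every end contains an edge of $\Gamma-F$. Hence
$\Gamma$ has a splice made of edges of $\Gamma-F$. Then
$\sum_\sigma\sgn(\sigma)x^{\Gamma_\sigma-F}$ is a minor times a monomial, and we
conclude by Lemma~\ref{splice}.
\end{proof}

\begin{theorem}\label{gens}
We have $R_d=R_2R_{d-2}$ if $d>n$, and also if $d\ge2$ is even. In particular
$R$ is generated in degree at most $n$. If every weight is even, then $A$ and
$R$ are generated in degree one.
\end{theorem}

\begin{proof}
For $d>n$, apply Lemma~\ref{frozen} with $F=0$. The other assertions are
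Lemma~\ref{petersen}(1), with $\bs=\br$ and $\bs=\br/2$ respectively.
\end{proof}

\subsection{Example of a splice}
Take four vertices $0,1,2,3$ of weight one. The graph
$x_{01}x_{02}x_{03}\,x_{11}x_{22}x_{33}$ has degree three and three ends, and it
contains no factor. If $n=2$ its loops form a splice, and in $P/\mathcal I$ we
have
$$x_{11}x_{22}x_{33}=x_{11}x_{23}^2+x_{22}x_{13}^2+x_{33}x_{12}^2
-2x_{12}x_{13}x_{23}.$$
After multiplication by $x_{01}x_{02}x_{03}$, the first term on the right
becomes
$$(x_{02}x_{03}x_{23}x_{11})(x_{01}x_{23}).$$
The next two terms are similar, and the last is a product of three perfect
matchings. If $n\ge3$ there is no splice, and we will see in
\S\ref{sylvester} that a generator of degree three is then needed.

\section{The relations for even weights}\label{even}

\subsection{A criterion for the absence of new relations}\label{criterionsection}
The following applies both to even and to arbitrary weights. Let $\mathcal P$
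be the polynomial ring with one variable for each graph of degree
$1,\ldots,g$, where $g=1$ in the setting of even weights and $g=n$ in general.
Let $\mathcal J$ be the kernel of the surjection $\mathcal P\to R$. This is the
ideal of relations. Any bound of at least $g$ for the degrees of its generators
is also valid for a minimal generating set of $R$.

Fix $d>g$, and let $\widetilde R$ be the quotient of $\mathcal P$ by the ideal
generated by the elements of $\mathcal J$ of degree less than $d$. We say that
there are \emph{no new relations in degree $d$} if $\widetilde R_d\to R_d$ is
injective.

In degrees less than $d$ the rings $\widetilde R$ and $R$ agree. So a graph $B$
of degree less than $d$ has a well-defined class $[B]\in\widetilde R$. If
$\Gamma$ has degree $d$, and $B\le\Gamma$ has degree strictly between $0$ and
$d$, put
$$\langle B\rangle_\Gamma=[B]\,[\Gamma-B]\in\widetilde R_d .$$
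For two such subgraphs we have
\begin{equation}\label{rule}
\langle B\rangle_\Gamma=\langle C\rangle_\Gamma
\qquad\text{if } B\le C \text{ or } B+C\le\Gamma .
\end{equation}
Indeed both sides equal $[B][C-B][\Gamma-C]$ in the first case, and
$[B][C][\Gamma-B-C]$ in the second.

\begin{lemma}\label{criterion}
Suppose that $\widetilde R_d$ is spanned by the elements
$\langle N\rangle_\Gamma$ with $N$ a factor. Suppose also that there is a linear
map $\theta:A_d\to\widetilde R_d$ which vanishes on $\mathcal I_d$ and satisfies
\begin{equation}\label{theta}
\theta(x^\Gamma)=\langle N\rangle_\Gamma\qquad\text{for every factor }N\le\Gamma .
\end{equation}
Then there are no new relations in degree $d$.
\end{lemma}

\begin{proof}
Every element of $\widetilde R_d$ has the form $\theta(a)$, where $a$ is a linear
combination of graphs containing factors. Its image in $R_d$ is the class of
$a$. If this is zero, then $a\in\mathcal I_d$, so $\theta(a)=0$.
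\end{proof}

\begin{lemma}\label{easy}
A linear map $\theta$ satisfying \eqref{theta} vanishes on every determinantal
relation $[I|J]\,x^\Gamma$ of degree $d$ in which $\Gamma$ contains a factor.
\end{lemma}

\begin{proof}
If $N\le\Gamma$ is a factor, the value of $\theta$ is $[N]$ times the class of
$[I|J]\,x^{\Gamma-N}$. This class has degree less than $d$, so it is zero.
\end{proof}

\begin{lemma}\label{independent}
Suppose that $d\br=2k\bs$ with $k\ge4$. Then there is a linear map $\theta$
satisfying \eqref{theta}.
\end{lemma}

\begin{proof}
Every graph $\Gamma$ of degree $d$ contains a factor. Let $M$ and $M'$ be two of
them, and choose a factor $N\le\Gamma-M$. Apply Proposition~\ref{exchange} to
$C=\Gamma-M$ and $C'=\Gamma-M'$, which have valence $2(k-1)\bs$. In the sequence
$M,N_0,\ldots,N_q,M'$ the sum of any two consecutive terms is contained in
$\Gamma$. So $\langle M\rangle_\Gamma=\langle M'\rangle_\Gamma$ by \eqref{rule}.
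\end{proof}

\subsection{The binomial and determinantal relations}
We now prove part (2) of the Main Theorem.

\begin{theorem}\label{eventheorem}
Suppose that every weight is even. Then the kernel of $\mathcal P\to A$ is
generated by binomials of degrees two and three, and the kernel of $A\to R$ is
generated by the determinantal relations of degree at most $n$.
\end{theorem}

\begin{proof}
Take $\bs=\br/2$. The ring $A$ does not depend on $n$, so for the first
assertion we may suppose $n\ge m$. Then $\mathcal I=0$ and $A=R$. The variables
of $\mathcal P$ are the factors, so the elements $\langle N\rangle_\Gamma$ span
$\widetilde R_d$. By Lemmas~\ref{criterion} and~\ref{independent} there are no new
relations in degrees $d\ge4$. The map $\mathcal P\to A$ takes the variables to
distinct monomials, so its kernel is spanned by binomials of degree at least
two. This proves the first assertion.

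For the second, Proposition~\ref{minors} says that
$\mathcal I_d=A_1\mathcal I_{d-1}$ whenever $d\ge n+1$.
\end{proof}

\subsection{Listing the relations}
For even weights, a presentation of $R_\br$ can therefore be written down as
follows.
\begin{enumerate}
\item Take one variable for each graph of valence $\br$.
\item For each graph of degree two or three, equate all of its expressions as a
product of graphs of degree one.
\item For each determinantal relation of degree at most $n$, expand the minor,
and write each term in any one way as a product of graphs of degree one. The
proof of Lemma~\ref{petersen} does this by bipartite matching.
\end{enumerate}

\section{The relations for arbitrary weights}\label{general}

We now take $\bs=\br$ and $g=n$, and keep the notation of
\S\ref{criterionsection}. Even degrees can be handled as before. In odd degree
there are two new difficulties. The complement of a factor need not contain
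another factor, and some graphs contain no factor at all.

\subsection{Comparing two factors in odd degree}

\begin{lemma}\label{oddindependent}
Let $\Gamma$ have degree $d\ge4n+5$, and let $N,N'\le\Gamma$ be factors. Then
$\langle N\rangle_\Gamma=\langle N'\rangle_\Gamma$.
\end{lemma}

\begin{proof}
Keep $N$ and $N'$ fixed. For any graph $\Gamma$ of degree $d$ containing each of
them, put
$$\Delta(\Gamma)=[N][\Gamma-N]-[N'][\Gamma-N'].$$
Let $F$ be a graph containing $N\vee N'$. The assignment
$x^{\Gamma-F}\mapsto\Delta(\Gamma)$ defines a linear map on the part of $P$ of
valence $d\br-\val F$. It vanishes on the elements of $\mathcal I$, because the
classes $[\Gamma-N]$ and $[\Gamma-N']$ are taken in $R_{d-2}$.

We prove the following by descending induction on $\deg C+\deg C'$.
\begin{quote}
If $N\le C\le\Gamma$ and $N'\le C'\le\Gamma$, where $C$ and $C'$ have degrees in
$\{2,4,6\}$, then $\Delta(\Gamma)=0$.
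\end{quote}
The lemma is the case $C=N$, $C'=N'$.

Suppose both degrees are six. Proposition~\ref{exchange} with $k=3$, together
with \eqref{rule}, gives
$$\langle N\rangle_\Gamma=\langle N_q\rangle_\Gamma=\langle C'\rangle_\Gamma
=\langle N'\rangle_\Gamma .$$

Otherwise we may assume by symmetry that $\deg C\le4$. Put $F=C\vee C'$. The
graph $\Gamma-C$ has degree at least $4n+1\ge9$, and its subgraph $F-C$ has
valence at most $6\br$, since $F-C\le C'$. So Lemma~\ref{frozen} applies to this
pair. It expresses $x^{\Gamma-F}$, modulo $\mathcal I$, as a linear combination of
monomials $x^{\Gamma'-F}$, where $\Gamma'\ge F$ and $\Gamma'-C$ contains a factor
$M$. Hence $\Delta(\Gamma)$ is a linear combination of the $\Delta(\Gamma')$. Each
of these vanishes by the induction hypothesis, applied to $C+M$ and $C'$.
\end{proof}

\subsection{Independence of the choice of splices}\label{confluence}
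Let $d\ge4n+5$. We define $\theta:A_d\to\widetilde R_d$ on graphs by induction
on $c(\Gamma)$. If $\Gamma$ contains a factor $N$, put
$\theta(x^\Gamma)=\langle N\rangle_\Gamma$. This is well defined by
Lemma~\ref{oddindependent}. If $\Gamma$ contains no factor, then it has at least
$d$ ends by Lemma~\ref{fewends}, and so it has a splice. Choose one, and put
$$\theta(x^\Gamma)=-\sum_{\sigma\ne1}\sgn(\sigma)\,\theta(x^{\Gamma_\sigma}).$$
The right side is already defined, by Lemma~\ref{splice}.

\begin{proposition}\label{vanishing}
The map $\theta$ vanishes on $\mathcal I_d$.
\end{proposition}

\begin{proof}
Let $\rho=\mu\,x^G$ be a determinantal relation of degree $d$. Write the minor
as $\mu=\sum_\sigma\sgn(\sigma)x^{E_\sigma}$, where each graph $E_\sigma$ has $t$
edges. Define the \emph{level} of $\rho$ to be the largest of the numbers
$c(G+E_\sigma)$. By Lemma~\ref{splice}, a splice relation of $\Gamma$ has level
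$c(\Gamma)$. We prove that $\theta(\rho)=0$ by induction on the level. Fix $c$,
and assume this known for all levels less than $c$.

Call an end of $G$ \emph{free} if none of its vertices is a row or column index
of $\mu$. A free end is an end of every graph $G+E_\sigma$, and it contains an
edge. By Lemma~\ref{fewends} with $h=2t$, and Lemma~\ref{easy},
\begin{equation}\label{fewfree}
\theta(\rho)=0\quad\text{if $G$ has at most $2t$ free ends,}
\end{equation}
since $d>4t$.

Suppose that $\rho$ has level $c$, and choose an oriented edge in each of $t$
distinct free ends. These edges form a splice of every graph $G+E_\sigma$. Let
$\nu=\sum_\tau\sgn(\tau)x^{H_\tau}$ be its minor, so that $H_1$ consists of the
chosen edges. Expanding $\mu\nu\,x^{G-H_1}$ in two ways gives
$$\sum_\tau\sgn(\tau)\,\mu\,x^{G-H_1+H_\tau}
=\sum_\sigma\sgn(\sigma)\,\nu\,x^{G-H_1+E_\sigma}.$$
On the left, the term with $\tau=1$ is $\rho$. The other terms have level less
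than $c$, by Lemma~\ref{splice} applied to each $G+E_\sigma$. On the right,
$\rho_\sigma=\nu\,x^{G-H_1+E_\sigma}$ is a splice relation of $G+E_\sigma$, and has
level at most $c$. We conclude that
\begin{equation}\label{commute}
\theta(\rho)=\sum_\sigma\sgn(\sigma)\,\theta(\rho_\sigma).
\end{equation}

In view of \eqref{fewfree} and \eqref{commute}, it is enough to treat the case
in which $\rho$ is a splice relation of a graph $\Gamma=G+E_1$ with
$c(\Gamma)=c$. The free ends of $G$ are then exactly the ends of $\Gamma$ not used
by the splice. By \eqref{fewfree} we may assume that $\Gamma$ has more than $3t$
ends.

In this case the relations $\rho_\sigma$ with $\sigma\ne1$ have level less than
$c$, so \eqref{commute} reads $\theta(\rho)=\theta(\rho_1)$. In other words,
$\theta$ takes the same value on two splice relations of $\Gamma$ which use
disjoint sets of ends. Any two splices of $\Gamma$ are disjoint in this sense
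from a third. So $\theta$ takes the same value on all splice relations of
$\Gamma$, and it remains to find one on which it vanishes.

If $\Gamma$ contains no factor, we take the splice chosen in the definition of
$\theta$. If $\Gamma$ contains a factor $N$, then every end of $\Gamma$ contains
an edge of $\Gamma-N$, because all valences of $\Gamma-N$ are at least two. We
take a splice made of such edges and apply Lemma~\ref{easy}.
\end{proof}

\subsection{The degrees of the relations}
The next theorem, with Theorem~\ref{gens}, completes the proof of the Main
Theorem.

\begin{theorem}\label{generaltheorem}
For any weights, there are no new relations in degree $d\ge4n+4$.
\end{theorem}

\begin{proof}
The space $\widetilde R_d$ is spanned by the products $R_aR_{d-a}$ with
$d/2\le a<d$. Here $a>n$, so $R_a=R_2R_{a-2}$ by Theorem~\ref{gens}. Thus
$\widetilde R_d$ is spanned by the elements $\langle N\rangle_\Gamma$ with $N$ a
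factor.

If $d=2k$ is even, then $k\ge2t\ge4$. Lemma~\ref{independent} gives a map
$\theta$ satisfying \eqref{theta}, and it vanishes on $\mathcal I_d$ by
Proposition~\ref{minors} and Lemma~\ref{easy}. If $d$ is odd, then $d\ge4n+5$,
and we use the map of Proposition~\ref{vanishing}. In both cases
Lemma~\ref{criterion} applies.
\end{proof}

\section{An application and some examples}\label{examples}

\subsection{Application: prescribed orthogonalities}
Let $H$ be a set of edges, possibly including loops. We may impose the
conditions $\langle v_i,v_j\rangle=0$ for $ij\in H$. An edge requires two spheres
to meet at right angles, and a loop requires a sphere to be a point. Let
$\mathfrak a_H$ be the ideal of $R_\br$ spanned by the graphs which contain an edge
of $H$. In characteristic zero, the Reynolds operator shows that
$R_\br/\mathfrak a_H$ is the sum of the invariant parts of multidegree $d\br$,
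$d\ge0$, of the ring
$\K[V^m]/(\langle v_i,v_j\rangle: ij\in H)$.

\begin{corollary}
For every $H$, the ring $R_\br/\mathfrak a_H$ is generated in degree at most $n$,
with relations generated in degree at most $4n+3$. For even weights it is
generated in degree one, with relations generated in degree at most
$\max(3,n)$.
\end{corollary}

\begin{proof}
Let $\Gamma$ have degree $d>\max(3,n)$ and contain an edge of $H$. Apply
Lemma~\ref{frozen}, taking $F$ to be this edge. Each resulting graph is a sum of
two graphs of lower degree, one of which contains $F$. So $\mathfrak a_H$ is
generated in degree at most $\max(3,n)$. For even weights it is generated in
degree one, by Lemma~\ref{petersen}(1). Now apply the Main Theorem.
\end{proof}

\subsection{Three spheres}
Let $n\ge3$ and $\br=(2,2,2)$. Then $R=A$, and the graphs of degree one are
$$y_0=x_{11}x_{22}x_{33},\qquad z=x_{12}x_{13}x_{23},$$
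$$y_1=x_{11}x_{23}^2,\qquad y_2=x_{22}x_{13}^2,\qquad y_3=x_{33}x_{12}^2 .$$
The monomials $y_0,y_1,y_2,y_3$ are algebraically independent, so the ideal of
relations is generated by the irreducible cubic $y_1y_2y_3-y_0z^2$; compare
\cite{DH}. Thus the cubic binomials cannot be omitted from the Main Theorem.

\subsection{Generators of large degree}\label{sylvester}
We prove Theorem~\ref{lower}(1). Number the spheres $0,1,\ldots,e$. Choose
orthonormal vectors $v_1,\ldots,v_e\in V$, and put $v_0=\sum c_iv_i$, where the
$c_i$ are nonzero and $\sum c_i^2=0$. A graph is nonzero at this configuration
exactly when all its edges have the form $0i$ or $ii$ with $i\ge1$. If such a
graph has odd degree $d$, then each $i\ge1$ is joined to $0$, and so $d\ge e$.
Hence every invariant of odd degree less than $e$ vanishes at the configuration.

A product of two invariants of positive degree, with total degree $e$, has a
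term of odd degree less than $e$. It therefore vanishes too. On the other hand
the graph
$$\prod_{i=1}^e x_{0i}\,x_{ii}^{(e-1)/2}$$
has degree $e$ and does not vanish. (This is the version with loops of
Sylvester's graph without factors; see \cite{Petersen}.) So $R$ has a minimal
generator $\gamma$ of degree $e$.

By Theorem~\ref{gens}, $\gamma^2$ is a polynomial in the generators of degree at
most two. This is a relation of degree $2e$ in which the monomial $\gamma^2$
occurs. In a minimal presentation no relation has a linear term. Consequently
every monomial in a consequence of relations of lower degree is a product of
at least three generators. Our relation is therefore minimal. \qed

\subsection{Determinantal relations of large degree}
We prove Theorem~\ref{lower}(2). Let $\br=(2,\ldots,2)$ and $m=2t-1$, and divide
the vertices into a set $T$ of size $t$ and a set $S$ of size $t-1$. In a
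nondegenerate quadratic space of dimension $t$, choose a nonzero isotropic
vector $u$ and a basis $(v_i)_{i\in T}$ with every $\langle v_i,u\rangle\ne0$. Put
$v_j=u$ for $j\in S$. Let $X$ be the Gram matrix of these $m$ vectors. We show
that $\mathcal I_d$ vanishes at $X$ for $d<n-1$, but that $\mathcal I_t$ does not.

Let $y$ be the vector which is $1$ on $T$ and $-1$ on $S$. Suppose that a
determinantal relation $[I|J]\,x^\Gamma$ of degree $d$ is nonzero at $X$. The rows
of $X$ indexed by $S$ are equal, so each of $I$ and $J$ has at most one element
in $S$. Hence $y(I)$ and $y(J)$ are at least $t-2$. Also $\Gamma$ has no edge
inside $S$, so $y\cdot\val\Gamma\ge0$. Therefore
$$2d=y\cdot d\br=y(I)+y(J)+y\cdot\val\Gamma\ge2(t-2),$$
that is, $d\ge n-1$. On the other hand
$$[T|T]\prod_{i\in T,\ j\in S}x_{ij}^2$$
is a determinantal relation of degree $t$ which is nonzero at $X$.

So the kernel of $A\to R$ is not generated in degrees less than $n-1$, even up
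to radical. This kernel is the image of the ideal of relations $\mathcal J$, and
the assertion follows. \qed

\end{document}
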